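# When P equals NP for infinite time Turing machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schindler asked whether $P^f=NP^f$ can hold for infinite time Turing machines with a transfinite time bound $f$. Hamkins and Welch showed that it fails for "almost all" $f$. We show that it holds for several natural bounds. We characterize all Turing-invariant bounds for which $P^f=NP^f$, and all for which $NP^f=coNP^f$. We determine exactly which ordinals satisfy $P_\alpha=NP_\alpha\cap coNP_\alpha$, answering a question of Deolalikar, Hamkins and Schindler. We also determine when each of these equalities holds relative to all oracles, and we characterize the decision times of total programs.

## 1. Introduction

### The problem

We use the machines of Hamkins and Lewis [HL], with the conventions of [DHS]. Reals are elements of $2^\omega$. A computation *takes time* $\gamma$ if the instruction executed at stage $\gamma$ enters the accepting or the rejecting state.

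A *verifier* $V$ receives an input $x$ and, on a separate tape, a witness $y$, and always halts. It *verifies* the set of $x$ that it accepts with some witness. Put
$$t_V(x)=\sup_y\,(\text{time of }V(x,y)+1).$$
We say that $V$ *obeys* $f$ if $t_V(x)\le f(x)$ for all $x$. The class $NP^f$ consists of the sets verified by verifiers obeying $f$, and $coNP^f$ consists of their complements. The class $P^f$ consists of the sets decided deterministically in time $<f(x)$ on each input $x$. The classes $P_\alpha$, $NP_\alpha$, $coNP_\alpha$ are the unions of these classes over the constant bounds $\delta<\alpha$.

Halting times are countable, so we may assume $f\le\omega_1$. A *time bound* is any function $f:2^\omega\to[\omega+1,\omega_1]$ that is constant on Turing degrees. We make no definability assumption. As usual, $\lambda^x<\zeta^x<\Sigma^x$ are the suprema of the $x$-writable, eventually $x$-writable and accidentally $x$-writable ordinals.

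### Previous results

- Schindler [S] proved $P^f\ne NP^f$ for polynomial time and for $f(x)=\omega_1^x$. He asked whether equality holds for any $f$.
- Hamkins and Welch [HW] proved $P^f\ne NP^f$ whenever $f(x)>\Sigma^x$ for all $x$, and for many bounds given by deterministic clocks.
- Deolalikar, Hamkins and Schindler [DHS] proved $P_\alpha\ne NP_\alpha\cap coNP_\alpha$ inside intervals of infinite clockable ordinals and for $\alpha\ge\Sigma+2$. They proved equality for $\alpha\le\omega+1$, for $\alpha$ beginning a gap in the clockable ordinals, and for some successors of such $\alpha$. They asked whether inequality holds for all clockable $\alpha\ge\omega+2$, and exactly which $\alpha$ give equality.
- Welch [W1] proved that if a program always halts by a countable admissible ordinal, then its halting times are bounded below that ordinal. He also showed that $P_\beta$ and $NP_\beta$ contain the same sets of *integers* for certain recursively inaccessible $\beta$.
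- Carl, Schlicht and Welch [CSW] found the supremum of the countable *decision times*, that is, of the countable suprema of halting times of total programs. They asked whether gaps in the decision times always begin at admissible ordinals.

To my knowledge, no time bound with $P^f=NP^f$, or even with $NP^f=coNP^f$, was previously known.

### New results

Admissible ordinals are always greater than $\omega$. Write $\gamma^{+x}$ for the least $x$-admissible ordinal above $\gamma$. Let $C_x$ consist of $\omega$, the countable $x$-admissibles, and their countable limits. The intervals $[\kappa,\kappa^{+x})$ for $\kappa\in C_x$ are the *blocks*. They partition $[\omega,\omega_1)$.

For a parameter-free $\Sigma_1$ formula $\varphi(v)$ of set theory, let
$$\kappa_\varphi(x)=\text{the least }\kappa\in C_x\text{ such that }L_{\kappa^{+x}}[x]\models\varphi(x),$$
or $\omega_1$ if there is none. The countable ordinals of the form $\kappa_\varphi(x)$, and their blocks, are *$x$-active*. The *cost* of $\kappa\in C_x\cup\{\omega_1\}$ is
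$$c_x(\kappa)=\begin{cases}\omega+1&\text{if }\kappa=\omega,\\ \kappa+\omega+1&\text{if $\kappa$ is countable and $x$-admissible},\\ \kappa&\text{otherwise.}\end{cases}$$
We omit $x$ when $x=0$. A time bound $f$ *affords* $\varphi$ if $c_x(\kappa_\varphi(x))\le f(x)$ for every $x$. These definitions do not mention machines.

**Theorem A.** *Let $f$ be a time bound.*

1. *$NP^f=coNP^f$ if and only if every $\varphi$ that $f$ affords satisfies $\kappa_\varphi(x)^{+x}+\omega<f(x)$ for all $x$.*
2. *$P^f=NP^f$ if and only if, in addition, every such $\varphi$ satisfies $\kappa_\varphi(x)<\lambda^x$ for all $x$.*

**Theorem B.** *Let $\alpha\ge\omega+2$. Then $P_\alpha=NP_\alpha\cap coNP_\alpha$ if and only if $\alpha\le\Sigma$ and the block $[\kappa,\kappa^+)$ containing $\alpha$ satisfies one of the following:*

1. *$\alpha=\kappa$;*
2. *$\kappa$ is admissible and $\alpha\le\kappa+\omega+1$;*
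3. *the block contains no clockable ordinal.*

This answers both questions from [DHS] quoted above. Equality holds at their first open cases, $\omega_1^{ck}+\omega$ and $\omega_1^{ck}+\omega+1$. It also holds at the clockable ordinal $\omega_\omega^{ck}$, so limits of gaps must be counted among the exceptions in their corollary on clockable ordinals. The last ordinal at which equality holds is $\Sigma$.

With an oracle $z$, the time bound on input $x$ is $f(x\oplus z)$. Call an ordinal *$x$-described* if it is the least order type of a well-order in some $\Sigma^1_1(x)$ set of linear orders of $\omega$.

**Theorem C.** *Let $f$ be a time bound. Each equality below holds relative to every oracle if and only if the condition following it holds for every $x$.*

1. *$NP^f=coNP^f$: $f(x)<\omega_1$, and no $x$-active $\kappa$ has $c_x(\kappa)\le f(x)\le\kappa^{+x}+\omega$.*
2. *$P^f=NP^f$: the condition in (1) holds, and $f(x)<\Sigma^x$.*
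3. *$P^f=NP^f\cap coNP^f$: $f(x)\le\Sigma^x$, and whenever $\kappa$ is $x$-active with $c_x(\kappa)\le f(x)<\kappa^{+x}$, the interval $[\kappa,f(x))$ contains no $x$-described ordinal.*

An ordinal is *$x$-recursively inaccessible* if it is an $x$-admissible limit of $x$-admissibles. Let $\iota^x$ be the least one.

**Corollary.**

- (a) *$P^f=NP^f$ for $f(x)=\iota^x$, and for every time bound with $\lambda^x\le f(x)<\Sigma^x$ for all $x$. This holds relative to every oracle, and $\iota^x$ is the pointwise least bound with that property.*
- (b) *For $f(x)=\Sigma^x$, we have $P^f=NP^f\cap coNP^f\ne NP^f$.*
- (c) *If $f(x)$ is the least $x$-recursively inaccessible above $\Sigma^x$, then $P^f\ne NP^f=coNP^f$.*
- (d) *There is a Turing-monotone time bound $f$ such that $P^f=NP^f$, but $NP^f\ne coNP^f$ relative to some oracle.*

**Theorem D.** *An infinite countable ordinal is the decision time of a total program if and only if it lies in an active block and is not of the form $\kappa+n$ with $\kappa$ admissible and $n<\omega$. Every gap in these decision times begins at an admissible ordinal.*

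This answers [CSW, Question 6.3] for total programs. We do not treat semidecision times.

## 2. Background

Put $\langle n,x\rangle=1^n0x$. A *model* is a countable $\omega$-model of KP with Infinity, coded by a real. Its *standard* ordinals are those in its well-founded part, and $o(M)$ is their order type. We use the following known facts.

**(F1) Truncation** [B]. The well-founded part of a model $M$ is admissible. So $o(M)$ is $u$-admissible for every real $u\in M$. Below $o(M)$, the model is correct about the levels of $L[u]$ and about computations on $u$.

**(F2) Barwise completeness** [B]. For each verifier $V$ there are $\Sigma_1$ formulas $\mathrm{Halt}_V$ and $\mathrm{No}_V$ such that, in every countable admissible set containing $\omega$, $x$ and $\gamma$:

- $\mathrm{Halt}_V(x,\gamma)$ holds if and only if $t_V(x)\le\gamma$;
- $\mathrm{No}_V(x,\gamma)$ holds if and only if there is no real $y$ for which $V(x,y)$ accepts before time $\gamma$.

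Here $y$ ranges over all reals. Indeed, the runs of length $\gamma$ with unspecified witness are the models of an infinitary propositional sentence constructed from $x$ and $\gamma$. Each property says that such a sentence, with a further clause about halting, is unsatisfiable. This is equivalent to having a refutation in the admissible set. We put
$$\mathrm{Out}_V(x)\ :\equiv\ \exists\gamma\,\big(\mathrm{Halt}_V(x,\gamma)\wedge \mathrm{No}_V(x,\gamma)\big).$$
This formula implies that $V$ accepts $x$ with no witness. The converse holds in $L_\alpha[x]$ for every countable $x$-admissible $\alpha>t_V(x)$.

**(F3) The $\lambda$-$\zeta$-$\Sigma$ theorem** ([W2]; see also [HL, HW]). Halting computations on $x$ halt before $\lambda^x$. The ordinal $\lambda^x$ is $x$-recursively inaccessible, and $L_{\lambda^x}[x]\prec_{\Sigma_1}L_{\Sigma^x}[x]$. The level $L_{\Sigma^x}[x]$ is the first with a proper $\Sigma_2$-elementary initial segment. The ordinal $\Sigma^x$ is a limit of $x$-admissibles but is not $x$-admissible.

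It follows that no ordinal in $[\lambda^x,\Sigma^x)$ is $x$-active. It also follows that $\Sigma^x$ is $x$-described and has cost $\Sigma^x$. Finally, $\Sigma^x=\kappa_\sigma(x)$, where $\sigma$ says that some level of $L[x]$ has a proper $\Sigma_2$-elementary initial segment.

**(F4) The theory machine** ([FW]; see also [W3, §2]). There is a program that, on input $x$, successively produces codes for the levels $J_\gamma[x]$, $\gamma<\Sigma^x$, each before time $\gamma^{+x}$.

By inspecting these levels, a deterministic program can *search* for the first level satisfying one of finitely many given $\Sigma_1$ formulas. If one of them holds in $L_\alpha[x]$, where $\alpha\le\Sigma^x$ is $x$-admissible, then the search ends before time $\alpha$.

**(F5) Hyperarithmetic theory** [Sa1, Sa2].

- Every countable $x$-admissible is $\omega_1^z$ for some $z\ge_Tx$ (Sacks).
- There is a $z$-recursive linear order whose well-founded part has type $\omega_1^z$ and is not $\Sigma^1_1(z)$ (Harrison).
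- Every nonempty $\Sigma^1_1(z)$ set has a member $y$ with $\omega_1^{y\oplus z}=\omega_1^z$ (Gandy).
- Every $\Delta^1_1(z)$ set is decidable from $z$ within a constant time bound below $\omega_1^z$ [HL, Theorem 2.7].

## 3. Five lemmas

The first lemma gives exact running times for the model-checking technique of [HW] and [DHS]. A *pointed model* is a pair $(M,a)$, where $a$ is a nonzero limit ordinal of the model $M$.

**Lemma 1.** *Let $S(x)$ and $R(x,M,a)$ be $\Sigma^1_1$, where $(M,a)$ ranges over pointed models. There is a verifier for*
$$\{x: S(x),\text{ or }R(x,M,a)\text{ for some }(M,a)\text{ with $a$ standard}\}$$
*whose running times on $x$, apart from $\omega$, are exactly the following:*

- *$\omega\cdot a$, for each $(M,a)$ with $R(x,M,a)$ and $a$ standard;*
- *$o(M)+\omega$, for each $(M,a)$ with $R(x,M,a)$ and $a$ nonstandard.*

We call this verifier the *tester* for $R$. Unless we specify $S$, it is empty.

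*Proof.* Every $\Sigma^1_1$ set is the projection of a $\Pi^0_2$ subset of Cantor space. The first bit of the witness selects $S$ or $R$. The rest supplies the projected variable and, for $R$, the pair $(M,a)$.

After saving their contents, use the first cells of three tapes as flags $(\ell,d,s)$. To *flash* a flag is to set it to $1$ and then back to $0$. At a limit stage the machine rejects at once if the flags read $(0,1,0)$, and accepts at once if $\ell=s=1$.

During the first $\omega$ steps, hold $d=1$ and check the $\Pi^0_2$ condition $\forall i\exists j\,\chi$, flashing $s$ each time another $i$ is dealt with. In case $S$, flash $\ell$ along with $s$. At time $\omega$, failure causes rejection. Success causes acceptance in case $S$, and gives the flags $(0,1,1)$ in case $R$.

In the last case, count through the predecessors of $a$ in rounds of length $\omega$. Each round does the following.

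1. Reset the flags and flash $\ell$.
2. If an immediately preceding round found a least undeleted element, delete it. Flash $s$ if it was also the numerically least undeleted element.
3. Scan the undeleted elements in numerical order, keeping a mark on the $M$-least one seen so far. Flash $d$ whenever the mark moves.

Deletions are recorded on a separate track, and work cells are cleared as they are needed.

At the end of a round we have $\ell=s=0$, and $d=1$ exactly when there is no least undeleted element. At a limit of rounds we have $\ell=1$, and $s=1$ exactly when everything has been deleted. So for standard $a$ the machine accepts at time $\omega+\omega\cdot a=\omega\cdot a$. For nonstandard $a$ it rejects at time $\omega\cdot o(M)+\omega=o(M)+\omega$. ∎

The cost function is chosen so that, for $\kappa\in C_x\cup\{\omega_1\}$,

$$\text{if }x\in M\text{ and }o(M)\le\kappa,\text{ then testing }(M,a)\text{ takes time}<c_x(\kappa).\tag{$*$}$$

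Indeed, the time is at most $o(M)+\omega$, and $o(M)$ is a countable $x$-admissible. If $\kappa$ is not itself a countable $x$-admissible, then $o(M)+\omega<\kappa$.

Call $M$ *$\varphi$-small for $x$* if $x\in M$ and $M$ thinks that $\varphi(x)$ fails in $L[x]$. By (F1), this implies $o(M)\le\kappa_\varphi(x)$. Conversely, every infinite $\gamma<\kappa_\varphi(x)$ is a standard ordinal of the $\varphi$-small model $L_{\gamma^{+x}}[x]$.

The next lemma slightly sharpens [HL, Theorem 8.8] and Welch's Bounding Lemma [W1].

**Lemma 2.** (a) *If $\kappa$ is $u$-admissible, no computation on $u$ halts at a time in $[\kappa,\kappa+\omega)$.*

(b) *If $\kappa$ is countable and $x$-admissible and $t_V(x)\le\kappa+\omega$, then $t_V(x)<\kappa$.*

*Proof.* (a) Halting at $\kappa+n$ depends only on the first $n+1$ cells of each tape at stage $\kappa$. Those with value $0$ at $\kappa$ are constant from some earlier stage on. By admissibility, there is a later limit $\gamma<\kappa$ below which each of the others has value $1$ cofinally often. All these cells have the same values at $\gamma$ as at $\kappa$. So the machine would have halted at $\gamma+n$.

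(b) Suppose $t_V(x)\ge\kappa$. Choose $z\ge_Tx$ with $\omega_1^z=\kappa$, and a Harrison order $H$ for $z$. A *run along* a linear order is an assignment of configurations that satisfies the initial, successor and limit rules. This is an arithmetical condition, and such a run agrees with the true run on the well-founded part.

Consider the set of $h\in H$ such that, for some $y$, there is a nonhalting run of $V(x,y)$ along $H{\restriction}h$. This set is $\Sigma^1_1(z)$ and contains the well-founded part of $H$. It therefore contains some $h$ outside that part. By Gandy's theorem we may choose the corresponding $y$ with $\omega_1^{y\oplus z}=\kappa$.

Now $V(x,y)$ does not halt before $\kappa$, and $\kappa$ is $(x\oplus y)$-admissible. By (a), $t_V(x)>\kappa+\omega$. ∎

**Lemma 3.** *Let $\varphi_V(x)$ be $\exists\gamma\,\mathrm{Halt}_V(x,\gamma)$. Put $\kappa=\kappa_{\varphi_V}(x)$ and $t=\max(t_V(x),\omega+1)$. Then*
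$$c_x(\kappa)\le t<\kappa^{+x}.$$
*In particular, if $V$ obeys a time bound $f$, then $f$ affords $\varphi_V$.*

*Proof.* For countable $x$-admissible $\alpha$, (F2) gives $L_\alpha[x]\models\varphi_V(x)$ if and only if $t<\alpha$. So either $t=\kappa=\omega_1$, or $t$ lies in the block of $\kappa$. If $\kappa$ is countable and $x$-admissible, Lemma 2 gives $t>\kappa+\omega$. ∎

Lemmas 2 and 3 also apply to any total program, by regarding all of its inputs as the witness and taking $x=0$.

**Lemma 4.** (a) *If $\kappa$ is $x$-active and $\gamma<\kappa^{+x}$, then $\gamma$ has a* name*: a $\Sigma_1$ formula $\theta(x,v)$, provably in KP having at most one solution, such that $L_{\kappa^{+x}}[x]\models\theta(x,\gamma)$.*

(b) *Let $\varphi^+(x)$ say that some admissible level of $L[x]$ satisfies $\varphi(x)$. If $\kappa_\varphi(x)<\omega_1$, then $\kappa_{\varphi^+}(x)=\kappa_\varphi(x)^{+x}$.*

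(c) *A countable limit of $x$-active ordinals that is not $x$-admissible is $x$-active.*

*Proof.* (a) Let $\kappa=\kappa_\varphi(x)$, and let $\rho>\omega$ be the least limit ordinal with $L_\rho[x]\models\varphi(x)$. Then $\kappa<\rho<\kappa^{+x}$. By condensation, $(L_\rho[x],\in,x)$ is pointwise definable. Its theory $u$ therefore computes $x$ and a copy of $\rho$. Since $u\in L_{\kappa^{+x}}[x]$, we get $\omega_1^u=\kappa^{+x}$. So for some $i$, the ordinal $\gamma$ is the type of the order computed from $u$ by the $i$th Turing program. This description of $\gamma$ is a name.

(b) This is immediate from the definitions.

(c) Let $\kappa$ be such a limit. It is a limit of $x$-admissibles, so elements of $L_\kappa[x]$ are coded by ordinals below $\kappa$ in a $\Sigma_1$ way. The failure of collection gives ordinals $p,q<\kappa$ and a $\Sigma_1$ formula $\chi$ such that $\forall\xi<p\ \chi(\xi,q,x)$ holds in $L_\kappa[x]$ and in no earlier level. By (a), $p$ and $q$ have names. Using them, "some level satisfies $\forall\xi<p\ \chi(\xi,q,x)$" becomes a $\Sigma_1$ statement about $x$ alone. It is true in $L_{\kappa^{+x}}[x]$ and false in $L_\kappa[x]$. ∎

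By upward persistence, every model $M\ni x$ with $o(M)>\kappa$ interprets the names in (a) correctly.

**Lemma 5.** *Let $\kappa$ be $z$-active, let $\gamma\in[\kappa,\kappa^{+z})$ be $z$-described, and let $\delta\ge\max(c_z(\kappa),\gamma+1)$. Let $\beta<\kappa^{+z}$, and let $E$ be either $2^\omega$ or $E_0=\{\langle n,0\rangle:n\in\omega\}$. Relative to the oracle $z$, there is a set $D$ with the following properties.*

- *Both $D$ and its complement have verifiers taking time $<\delta$ on $E$ and time $\omega$ off $E$.*
- *No deterministic program that halts before time $\beta$ on all inputs in $E$ decides $D$.*

*Proof.* Let $D$ be the set of $\langle n,x\rangle\in E$ that the $n$th deterministic program, with oracle $z$, rejects before time $\beta$. The second property follows by running program $n$ on $\langle n,0\rangle$.

If $\kappa=\omega$, then $D$ is $\Delta^1_1(z)$, and Lemma 1 gives the first property.

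Suppose $\kappa>\omega$. Let $b$ be the largest multiple of $\omega^\omega$ with $b\le\gamma$. Then $\kappa\le b\le\gamma<b+b$ and $\omega\cdot b=b$. Fix a name $\theta$ for $b$ and a $\Sigma^1_1(z)$ set $G$ describing $\gamma$. Consider the following $\Sigma^1_1(z)$ condition on a pointed model $(M,a)$:

> $z\in M$, $M\models\theta(z,a)$, and some ordinal of $M$ below $a+a$ is isomorphic to a member of $G$.

Suppose it holds. If $a$ is standard, then $\gamma<a+a<o(M)$. So $o(M)>\kappa$ and $a=b$, and testing takes time $b<\delta$. If $a$ is nonstandard, then $M$ misinterprets $\theta$. So $o(M)\le\kappa$, and testing takes time $<\delta$ by $(*)$.

Now add the requirements that the input belongs to $E$ and to $M$, and that $M$, using a name for $\beta$, thinks that the input is in $D$. When $a$ is standard, $M$ is right about this. Conversely, for an input in $D$, any sufficiently tall countable transitive model containing it and $z$ meets all the requirements. So the tester verifies $D$.

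For the complement, require instead that $M$ thinks the input is not in $D$, and let $S$ be the complement of $E$. ∎

## 4. Proof of Theorem A

### Sufficiency

Assume the condition in (1). Let $V$ obey $f$ and verify $A$, and put $\varphi=\varphi_V$. By Lemma 3, $f$ affords $\varphi$. The condition then says that $\kappa_\varphi(x)$ is always countable and that $f$ affords $\varphi^+$.

By Lemma 3 and (F2),
$$x\notin A\iff L_{\kappa_\varphi(x)^{+x}}[x]\models\mathrm{Out}_V(x).$$
Let $R(x,M,a)$ say that $M$ is $\varphi^+$-small for $x$ and thinks that $L_a[x]\models\mathrm{Out}_V(x)$. The tester for $R$ verifies the complement of $A$, and it obeys $f$ by $(*)$. Thus $NP^f=coNP^f$.

Assume also the condition in (2). Let $V_1$ and $V_0$ obey $f$ and verify $A$ and its complement. On input $x$, search for a level satisfying $\mathrm{Out}_{V_0}(x)$ or $\mathrm{Out}_{V_1}(x)$, and answer accordingly. For the appropriate $i$, the formula $\mathrm{Out}_{V_i}(x)$ holds in $L_\alpha[x]$, where $\alpha=\kappa_{\varphi_{V_i}}(x)^{+x}$. The two conditions give $\alpha<f(x)$ and $\alpha<\lambda^x$. By (F4), $A\in P^f$.

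### Necessity

Assume $NP^f=coNP^f$, and let $f$ afford $\varphi$. We diagonalize twice. The first diagonalization produces a verifier that cannot accept early. The second uses its accepting runs to certify that an ordinal is at least $\kappa_\varphi(x)$.

**Step 1.** Let $R(\langle n,x\rangle,M,a)$ say that $M$ is $\varphi$-small for $x$ and that, for some $y$, the $n$th program has an accepting run on $(\langle n,x\rangle,y)$ along $a$. By $(*)$ and Turing invariance, the tester for $R$ obeys $f$. Let $T$ be the set it verifies.

If $\langle n,x\rangle\in T$, then program $n$ accepts $\langle n,x\rangle$ with some witness. When $\kappa_\varphi(x)>\omega$, membership in $T$ is equivalent to the existence of such an acceptance before time $\kappa_\varphi(x)$.

Let $U$, with index $e$, obey $f$ and verify the complement of $T$. If $\langle e,x\rangle\in T$, then $U$ accepts $\langle e,x\rangle$ with some witness, which is absurd. So $\langle e,x\rangle\notin T$ for every $x$. Hence, whenever $\kappa_\varphi(x)>\omega$,

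$$U\text{ accepts }\langle e,x\rangle\text{ with some witness, but never before time }\kappa_\varphi(x).\tag{$**$}$$

In particular, $\kappa_\varphi(x)$ is always countable. If $P^f=NP^f$, we may take $U$ to ignore its witness, and then $(**)$ and (F3) give $\kappa_\varphi(x)<\lambda^x$. So it remains only to prove the condition in (1).

**Step 2.** Suppose that condition fails at $x_0$. Put $\kappa=\kappa_\varphi(x_0)$ and $\alpha=\kappa^{+x_0}$, so that $f(x_0)\le\alpha+\omega$. By Lemma 2, every verifier $V$ obeying $f$ satisfies
$$t_V(\langle n,x_0\rangle)<\alpha\quad\text{for all }n.\tag{$\dagger$}$$
Enumerate the $\Sigma_1$ formulas in two variables as $\psi_n$. We claim that there is $T'\in NP^f$ such that
$$\langle n,x_0\rangle\in T'\iff L_\alpha[x_0]\models\neg\psi_n(n,x_0).\tag{$\ddagger$}$$

If $\kappa=\omega$, let $T'$ be the set of $\langle n,x\rangle$ such that some model containing $x$ thinks $\psi_n(n,x)$ fails in $L[x]$. This set is $\Sigma^1_1$, hence in $NP^f$. It satisfies $(\ddagger)$ by (F1).

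If $\kappa>\omega$, let $R'(\langle n,x\rangle,M,a)$ be the conjunction of two conditions.

- (i) $M$ contains $x$ and a real $y$, and $M$ thinks that $\omega\cdot a=a$ and that $U(\langle e,x\rangle,y)$ accepts at a time in $[a,a+a)$.
- (ii) Some model $N\ni x$ has an ordinal isomorphic to $a$ and thinks that $\psi_n(n,x)$ fails in $L[x]$.

We check that the tester for $R'$ obeys $f$ on all inputs. If $a$ is standard, testing takes time $a$, and the true computation $U(\langle e,x\rangle,y)$ takes at least that long. If $a$ is nonstandard, the true computation does not halt before $o(M)$. Since $o(M)$ is $(x\oplus y)$-admissible, Lemma 2(a) shows that it takes time at least $o(M)+\omega$. In both cases testing takes no longer than a computation of $U$ on $\langle e,x\rangle$, and so takes time $<f(x)$.

Let $T'$ be the set verified. At $x_0$, condition (i) is satisfied by some transitive model, by $(**)$. Every standard $a$ satisfying (i) at $x_0$ has $\kappa<a+a$ by $(**)$, and $a<\alpha$ by $(\dagger)$. Since $\kappa$ is closed under addition, $\kappa\le a<\alpha$, so $a^{+x_0}=\alpha$. For such $a$, (F1) shows that (ii) holds if and only if $L_\alpha[x_0]\models\neg\psi_n(n,x_0)$. This proves the claim.

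Finally, let $V$ obey $f$ and verify the complement of $T'$. By $(\dagger)$ and (F2),
$$\langle n,x_0\rangle\in T'\iff L_\alpha[x_0]\models\mathrm{Out}_V(\langle n,x_0\rangle).$$
The formula on the right is $\psi_m(n,x_0)$ for some fixed $m$. Taking $n=m$ contradicts $(\ddagger)$. ∎

## 5. Proof of Theorem B

Below $\Sigma$, a block is active if and only if it contains a clockable ordinal. This is clear for the first block, so let $\kappa>\omega$. If a program halts on $0$ at a time in $[\kappa,\kappa^+)$, then its halting is a $\Sigma_1$ fact true in $L_{\kappa^+}$ and false in $L_\kappa$. Conversely, if $\kappa=\kappa_\varphi<\Sigma$, then the search for $\varphi$ halts at a time in $[\kappa,\kappa^+)$.

So we must prove that equality holds if and only if
$$\alpha\le\Sigma\text{ and no active }\kappa\text{ has }c(\kappa)<\alpha<\kappa^+.\tag{B}$$

### Equality

Assume (B). Let $A$ and its complement have verifiers obeying a constant bound $\delta$, where $\omega<\delta<\alpha$. Apply Lemma 3 to these two programs, regarding all inputs as witnesses. We obtain an active $\kappa$ with $c(\kappa)\le\delta$ such that all their running times are bounded below $\kappa^+$. By (B), $\kappa^+\le\alpha\le\Sigma$.

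By (F2) and (F4), a program can write, in time $<\kappa^+$, a code $u$ for an ordinal bounding these running times. Then $u\in L_{\kappa^+}$, so $\omega_1^u\le\kappa^+$. Quantifying over witnesses and over runs along $u$ shows that $A$ and its complement are both $\Sigma^1_1(u)$. By (F5), $A$ is decidable from $u$ within a constant bound below $\kappa^+$. Writing $u$ first, we get $A\in P_{\kappa^+}\subseteq P_\alpha$.

### Inequality

For $\alpha\ge\Sigma+2$, inequality is proved in [DHS]. If $\alpha=\Sigma+1$, then $\kappa=\Sigma$ is active and $c(\kappa)<\alpha<\kappa^+$. So it suffices to treat an active $\kappa=\kappa_\varphi$ with $c(\kappa)<\alpha<\kappa^+$. If $\kappa=\omega$, apply Lemma 5 with $\gamma=\omega$, $\delta=\omega+1$, $\beta=\alpha$ and $E=2^\omega$.

Let $\kappa>\omega$, and suppose that $P_\alpha=NP_\alpha\cap coNP_\alpha$. To use Lemma 5 we need a described ordinal early in the block of $\kappa$. We extract one from a hypothetical fast algorithm, using Baire category.

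Let $A$ be the set of well-orders of $\omega$ of type $\mu^+$ for some active $\mu<\kappa$. These types are exactly the ordinals $\nu$ such that

> $L_\nu\models\neg\varphi$, and $L_\nu$ is the first admissible level satisfying some $\Sigma_1$ sentence.

This is a $\Delta^1_1$ property of a code for $L_\nu$. So $A$ is $\Pi^1_1$, and $A\in coNP_\alpha$ by Lemma 1.

Let $R(w,M,a)$ say that $w\cong a$ and that $M$ thinks $a$ has the displayed property. The tester for $R$ verifies $A$. If $a$ is standard, it is an admissible ordinal $\le\kappa$, and testing takes time $a<c(\kappa)$. If $a$ is nonstandard, then $L_{o(M)}\models\neg\varphi$, so $o(M)\le\kappa$ and $(*)$ applies. Thus $A\in NP_\alpha$.

By assumption, some deterministic program $e$ decides $A$ in time $<\delta$, where $c(\kappa)\le\delta<\alpha$.

Say that a set $Z$ of linear orders of $\omega$ is *large at $\nu$* if, for a code $w$ of $\nu$, the set $\{\pi\in S_\infty:\pi\cdot w\in Z\}$ is nonmeager. This does not depend on the choice of $w$. We use three classical results.

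- If $Z$ is $\mathbf\Sigma^0_\xi$, then the set of $w$ for which $\{\pi:\pi\cdot w\in Z\}$ is nonmeager is defined by an $L_{\omega_1\omega}$ sentence of quantifier rank at most $\omega\cdot(\xi+1)$ (Vaught [V]).
- Any two nonzero multiples of $\omega^\eta$ satisfy the same sentences of quantifier rank at most $\eta$ (Karp [Ka]).
- The lightface classes $\Sigma^1_1$ and $\Pi^1_1$ are closed under the quantifier "for nonmeagerly many" (Kechris [Ke]).

For infinite countable $\gamma$, let $Z_\gamma$ be the set of orders that $e$ rejects in time $\le\gamma$. Each limit stage of a computation adds two countable quantifiers. By induction, the Borel rank of $Z_\gamma$ is below the least $\varepsilon$-number above $\gamma$. By the theorems of Vaught and Karp, the truth of
$$Q(\gamma):\qquad Z_\gamma\text{ is large at }\nu$$
is the same for all countable $\varepsilon$-numbers $\nu>\gamma$.

From a code for $\gamma$ we can uniformly compute a code for $\varepsilon_{\gamma+1}$. Membership in $Z_\gamma$ is uniformly $\Delta^1_1$ in a code for $\gamma$. By Kechris's theorem, both $Q$ and $\neg Q$ agree on well-orders with $\Sigma^1_1$ predicates.

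The program $e$ rejects every code for $\kappa^+$ in time $<\delta$. Since $\delta$ is countable, the Baire category theorem gives an infinite $\gamma<\delta$ with $Q(\gamma)$. Let $\gamma_0$ be the least such ordinal. It is described, because $Q$ is $\Sigma^1_1$.

**The block of $\gamma_0$ is active.** Consider the tester for the condition that every infinite ordinal of $M$ below $a$ satisfies the $\Sigma^1_1$ form of $\neg Q$. The standard $a$ meeting this condition are exactly the nonzero limit ordinals $\le\gamma_0$. For nonstandard $a$, the condition implies $o(M)\le\gamma_0$. So all running times are at most $\omega\cdot\gamma_0+\omega$, and one of them is at least the limit part of $\gamma_0$. Their strict supremum therefore lies in the block of $\gamma_0$. By Lemma 3, this block is active.

**We have $\gamma_0\ge\kappa$.** Otherwise $\gamma_0\in[\mu,\mu^+)$ for some active $\mu<\kappa$. Since $\mu^+$ is an $\varepsilon$-number above $\gamma_0$, the statement $Q(\gamma_0)$ implies that $e$ rejects some code for $\mu^+$. But every such code belongs to $A$.

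Thus $\gamma_0$ is a described ordinal in $[\kappa,\delta)$. Lemma 5, with $\beta=\alpha$ and $E=2^\omega$, gives a set in $(NP_\alpha\cap coNP_\alpha)\setminus P_\alpha$. This contradiction completes the proof. ∎

## 6. Proofs of Theorem C and the Corollary

The proof of Theorem A relativizes to an oracle $z$, with $x\oplus z$ in place of $x$.

**Parts (1) and (2).** The pointwise condition in (1) implies the condition in Theorem A(1), relative to any oracle. If also $f(x)<\Sigma^x$, then every $x$-active $\kappa\le f(x)$ is below $\lambda^x$, by (F3). This proves sufficiency in both parts.

Suppose that the condition in (1) fails at $z$. Choose $\varphi$ with
$$c_z(\kappa_\varphi(z))\le f(z)\le\kappa_\varphi(z)^{+z}+\omega,$$
taking $\varphi$ to be false if $f(z)=\omega_1$. Let $\varphi'(x\oplus z)$ say "$x\ne0$ or $\varphi(z)$". Then $\kappa_{\varphi'}(x\oplus z)$ is $\omega$ for $x\neq0$, and is $\kappa_\varphi(z)$ for $x=0$. Relative to $z$, the bound $f$ affords $\varphi'$ and violates the condition in Theorem A(1).

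If $f(z)\ge\Sigma^z$, the same construction with the formula $\sigma$ of (F3) violates the condition in Theorem A(2).

**Part (3), necessity.** Suppose that the condition fails at $z$. Apply Lemma 5 with $E=E_0$ and $\delta=f(z)$. If $f(z)>\Sigma^z$, take $\kappa=\gamma=\beta=\Sigma^z$. The resulting set is not decidable from $z$ at all, by (F3). Otherwise, take the offending $\kappa$ and described ordinal $\gamma$, and let $\beta=f(z)$. In both cases we obtain a set in $(NP^f\cap coNP^f)\setminus P^f$ relative to $z$.

**Part (3), sufficiency.** We suppress the oracle. Let $V_1$ and $V_0$ obey $f$ and verify a set and its complement. On input $x$, search for either of the following, for $i=0,1$:

- (i) a level satisfying $\mathrm{Out}_{V_i}(x)$;
- (ii) an admissible level containing some $\gamma$ for which $\mathrm{No}_{V_i}(x,\gamma)$ fails in that level.

By (F2), the first shows that $V_i$ never accepts $x$, and the second shows that it sometimes does. Either decides membership.

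By Lemma 3, there is an $x$-active $\kappa$ with $c_x(\kappa)\le f(x)$ and $t_{V_0}(x),t_{V_1}(x)<\kappa^{+x}$. If $\kappa^{+x}\le f(x)$, the search ends in time, by (i) and (F4).

Otherwise, let $\gamma$ be the least infinite ordinal such that $V_0$ or $V_1$ accepts $x$ with some witness in time $\le\gamma$. Then $\gamma$ is $x$-described and $\gamma<f(x)$. By hypothesis, $\gamma<\kappa$.

The ordinal $\gamma^{+x}\le\kappa$ is also $x$-described. To see this, take the orders isomorphic to the ordinals of a model that contains $x$ and has an ordinal isomorphic to a member of the set describing $\gamma$. If $\gamma^{+x}=\kappa$, then $\kappa$ is $x$-described and $\kappa<c_x(\kappa)\le f(x)$, contrary to hypothesis. Hence $(\gamma^{+x})^{+x}\le\kappa\le f(x)$. The level $L_{\gamma^{+x}}[x]$ is as in (ii), so the search again ends in time. ∎

**Proof of the Corollary.** If $\rho$ is $x$-recursively inaccessible and $c_x(\kappa)\le\rho<\omega_1$, then $\kappa<\rho$, and so $\kappa^{+x}+\omega<\rho$. Together with (F3) and Theorem C, this gives the equalities in (a) and (c). The equality in (b) follows from Theorem C(3). In (b) and (c) the bound affords $\sigma$, so $P^f\ne NP^f$ by Theorem A(2).

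For minimality in (a), Lemma 4 shows by induction that every member of $C_x$ below $\iota^x$ is $x$-active. Suppose $f(x)<\iota^x$ lies in the block of $\kappa$. If $c_x(\kappa)\le f(x)$, then $\kappa$ violates the condition in Theorem C(1). Otherwise $\kappa=\mu^{+x}$ for some $\mu\in C_x$, and $f(x)\le\kappa+\omega$. Then $\mu$ violates it.

For (d), let $w_\xi(x)$ be the $\xi$th element of $C_x$. For each $\varphi$, let $\xi_\varphi$ be the least countable $\xi$ such that $\kappa_\varphi(x)\le w_\xi(x)$ for all $x$, if there is one. Choose a countable limit ordinal $\eta$ above all the $\xi_\varphi$, and put
$$f(x)=\min(\lambda^x,w_\eta(x)).$$
This bound is Turing-monotone. If $f$ affords $\varphi$, then $\xi_\varphi$ exists and $\kappa_\varphi(x)<\lambda^x$ for all $x$. Hence $\kappa_\varphi(x)^{+x}+\omega<f(x)$, and Theorem A gives $P^f=NP^f$.

Now let $z$ compute a copy of $\eta$. Then $w_\eta(z)<\iota^z$, so $f(z)=w_\eta(z)$. This ordinal is $z$-active and is not $z$-admissible, so it equals its own cost. The condition in Theorem C(1) therefore fails at $z$. ∎

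## 7. Proof of Theorem D

The necessity of the stated conditions follows from Lemma 3.

Conversely, let $\gamma$ lie in an active block $[\kappa,\kappa^+)$, with $\gamma\ge\kappa+\omega$ if $\kappa$ is admissible. If $\gamma<\omega^2$, use a clock that ignores its input. Otherwise write $\gamma=\omega\cdot b+r$, with $b$ a nonzero limit ordinal and $r<\omega^2$. Let $\theta$ be a name for $b$.

Run the tester for "$M\models\theta(a)$", reading its witness from the input tape, and delay acceptance by exactly $r$ steps. To arrange the delay, count the finitely many further limit stages on the tape. Announce the last of them, if there are any, with the flag pattern $(0,0,1)$, which the tester never has at a limit stage.

If $o(M)>\kappa$, then $a=b$ and the program takes time exactly $\gamma$. If $o(M)\le\kappa$, it takes time either $\omega\cdot a+r<o(M)$ or $o(M)+\omega\le\gamma$. All other computations take time $\omega$. So $\gamma$ is the largest halting time of a total program. In particular, the decision times in Theorem D are exactly the infinite *nondeterministically clockable* ordinals of [DHS].

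Finally, suppose that $\gamma$ begins a gap and is not admissible. It cannot be $\kappa+n$ with $\kappa$ admissible and $n>0$, since then its predecessor would not be a decision time either. So $\gamma$ lies in an inactive block, and it must be the first element of that block. It is therefore an inadmissible limit of admissibles, and a limit of decision times. Hence it is a limit of active ordinals. By Lemma 4(c) it is active, a contradiction. ∎
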